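\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\jj}{{\bf j}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Convergence of Realizable Moment Closures for the\\
Two Dimensional Stochastic Navier-Stokes Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the hierarchy of moment equations for a viscous fluid on the two dimensional torus, stirred by a white in time force on as few as four Fourier modes. At any Reynolds number, every solution of the first $2d-1$ equations with a positive semidefinite moment matrix reproduces the true correlation functions up to an error smaller than any power of $1/d$. This holds uniformly in time and for the stationary hierarchy. As a consequence, the stationary moments can be enclosed, at the same rate, by finite semidefinite programs.
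\end{abstract}

\section{Introduction}

The correlation functions of a turbulent flow satisfy an infinite chain of linear equations, the Friedmann-Keller hierarchy, in which the equation for the $p$-point function contains the $(p+1)$-point function. The closure problem is to recover the correlation functions, to any accuracy, from finitely many of these equations. Simple truncations can fail badly at large Reynolds number and even produce negative energy spectra \cite{Og}. Kraichnan \cite{K1,K2} proposed instead to supplement finitely many exact equations by the realizability inequalities, which say that squares have nonnegative averages.

Here we prove that this procedure converges for the randomly forced two dimensional fluid, at every Reynolds number. The convergence is faster than any power of the order of the closure, and holds uniformly in time and in the stationary state.

Let $H$ be the space of real square integrable functions of zero mean on ${\bf T}=({\bf R}/2\pi{\bf Z})^2$. Let $e_\kk$, $\kk\in{\bf Z}^2\setminus\{0\}$, be its orthonormal basis in which $e_\kk$ and $e_{-\kk}$ are the sine and the cosine of wave vector $\kk$. The vorticity $\Omega$ obeys
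$$
d\Omega=\big(\nu\Delta\Omega+B(\Omega,\Omega)\big)dt+\sum_{\kk\in{\cal F}}\sigma_\kk e_\kk\,d\beta_\kk,
\qquad B(v,w)=-({\cal K}v\cdot\nabla)w,
$$
where ${\cal K}v$ is the velocity field with vorticity $v$, the $\beta_\kk$ are independent Brownian motions and $\sigma_\kk=\sigma_{-\kk}>0$. We assume that ${\cal F}=-{\cal F}$ is finite, generates ${\bf Z}^2$ and contains two vectors of different lengths. An example is ${\cal F}=\{\pm(1,0),\pm(1,1)\}$. There is then a unique stationary measure for every $\nu>0$ \cite{HM1}.

The substitution $\Omega(t)=\nu\omega(\nu t)$ makes the viscosity equal to one and replaces $\sigma_\kk$ by $q_\kk=\nu^{-3/2}\sigma_\kk$. Put $q_\kk=0$ outside ${\cal F}$. The role of the Reynolds number is played by $R=\sum q_\kk^2$, on which we make no assumption. For $\omega=\sum\omega_\kk e_\kk$ the equation reads
\begin{equation}
d\omega_\kk=(-\kk^2\omega_\kk+B_\kk(\omega))dt+q_\kk d\beta_\kk ,
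\label{ns}
\end{equation}
where $B_\kk(\omega)=\int\omega\,{\cal K}\omega\cdot\nabla e_\kk$ has the form
\begin{equation}
B_\kk(\omega)=\sum_{|\bl|\le|\jj|}b_{\kk\bl\jj}\,\omega_\bl\omega_\jj,\qquad
|b_{\kk\bl\jj}|\le C\frac{|\kk|}{|\bl|},\qquad
b_{\kk\bl\jj}=0\ \hbox{ unless }\ \kk=\pm\bl\pm\jj .
\label{B}
\end{equation}
We denote by $\mu$ the stationary measure of (\ref{ns}) and set
$$
Z_m=\|\omega\|_m^2=\sum|\kk|^{2m}\omega_\kk^2,\qquad Z=Z_0=\|\omega\|^2 .
$$

We treat the equation and its Galerkin truncations together. Let $\pi_N$ be the projection on the span $H_N$ of the $e_\kk$ with $|\kk|\le N$, where $\max_{\cal F}|\kk|\le N\le\infty$, and let
$$
L_N=\sum_{|\kk|\le N}\big(-\kk^2\omega_\kk+B_\kk(\pi_N\omega)\big)\partial_\kk+\frac12\sum_\kk q_\kk^2\partial_\kk^2,\qquad L=L_\infty .
$$
A {\it realizable solution of order $d$} is a family of linear forms $\av{\cdot}_t$, $0\le t<t_*\le\infty$, on the real polynomials of degree at most $2d$ in the $\omega_\kk$, $|\kk|\le N$, such that
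\begin{align}
&\av{Q}_t=\av{Q}_0+\int_0^t\av{L_NQ}_s\,ds&&\hbox{if }\deg Q<2d,\label{hier}\\
&\av{1}_t=1,\qquad\av{Q^2}_t\ge0&&\hbox{if }\deg Q\le d.\label{pos}
\end{align}
Its correlation functions are
$$
M_p(t)=\sum_{\kk_1,\dots,\kk_p}\av{\omega_{\kk_1}\cdots\omega_{\kk_p}}_t\;e_{\kk_1}\otimes\dots\otimes e_{\kk_p},\qquad p\le2d .
$$
To give a meaning to (\ref{hier}) we require them to be measurable and locally bounded in $t$, with values in $C^\infty({\bf T}^p)$. No quantitative bound is assumed. The solution is {\it stationary} if it does not depend on $t$.

Thus (\ref{hier}) consists of the first $2d-1$ equations of the hierarchy. Nothing is said about how $M_{2d}$ is chosen, and $\av{\cdot}_t$ need not come from a measure.

\head{Theorem.} {\it Let $\mu_0$ be a probability measure on $H$ for which $e^{\eta Z}$ is integrable for some $\eta>0$ and every $Z_m$ has finite moments of all orders. Let $\omega(t)$ solve (\ref{ns}) with initial law $\mu_0$. For all $p,m,A$ there is a constant $C$ such that the following holds whenever $D=\min\{d,N\}\ge C$.

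(a) Every realizable solution of order $d$ with $\av{Q}_0=\int Q\,d\mu_0$ for $\deg Q<2d$ satisfies
$$
\sup_{t<t_*}\big\|M_p(t)-E\,\omega(t)^{\otimes p}\big\|_{C^m}\le CD^{-A}.
$$

(b) Every stationary realizable solution of order $d$ satisfies}
$$
\Big\|M_p-\int\omega^{\otimes p}d\mu\Big\|_{C^m}\le CD^{-A}.
$$

\head{Remark.} Constants may depend on the force, on $\mu_0$ and on parameters that have been fixed, but never on $d$, $N$, $t$ or the solution. Realizable solutions of both kinds exist for all $d$ and $N$, with $t_*=\infty$: the moments of (\ref{ns}) and of its Galerkin truncations are examples, since all Sobolev norms have finite moments \cite[Chapter 2]{KS}. The Theorem says that all the others are close to these. In particular, the full stationary hierarchy ($d=N=\infty$) has exactly one realizable solution with smooth correlation functions. For finite $N$, finding a solution as in (b) is a semidefinite program. The Corollary in Section 2 gives finite programs whose values are rigorous upper and lower bounds for the moments of $\mu$ itself.

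\medskip

Two comments are in order. The first is about earlier work. Convergent closures at small Reynolds number are constructed in \cite{VF}. For large Reynolds number, Fursikov \cite{F} introduced a sequence of extremal problems whose solutions converge to the solution of the initial value problem for the chain, and Fursikov and Imanuvilov \cite{FI} obtained an exponential rate for such a scheme. That rate is better than ours, but it concerns a specially designed closure for the initial value problem. Algebraic rates on bounded time intervals were recently proved for a class of closures of elliptic diffusions on a finite dimensional torus \cite{BMZZ}.

The stationary form of (\ref{hier}), (\ref{pos}) is an instance of Lasserre's hierarchy \cite{La}, and it has been used to bound averages for finite dimensional diffusions in \cite{FGHC,KOSB}. In \cite{KOSB} convergence is proved for a special class of diffusions and observed numerically for others. Convergence without a rate is known on compact finite dimensional state spaces \cite{KHM}. Exactness results for deterministic partial differential equations are in \cite{RT,CHMS}. The general rates for Lasserre's hierarchy in \cite{STL} are algebraic and require a compact set in finite dimension. To our knowledge, no convergence rate was known for a closure of the stationary Navier-Stokes hierarchy at large $R$, nor for a closure of the time dependent one that is uniform in time.

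The second comment is about the scope of the result. The constant $C$ depends on $R$ through the mixing estimates of Hairer and Mattingly \cite{HM1,HM2}, which are not explicit, so we do not learn how large $d$ must be as $R\to\infty$. Nor do we claim that any given closure rule preserves (\ref{pos}). What the Theorem shows is that, at high order, a closure which keeps the exact equations and has smooth solutions can go wrong only by violating (\ref{pos}).

\section{Test polynomials}

If $\av{\cdot}_t$ were a measure solving the Fokker-Planck equation, we would identify it by integrating against it a solution of the backward Kolmogorov equation. Only polynomials are allowed in (\ref{hier}), so we shall replace that solution by a polynomial. Three propositions are needed for this.

By (\ref{pos}),
$$
\sn{Q}=\av{Q\bar Q}^{1/2}
$$
is a seminorm on the complex polynomials of degree at most $d$, and $|\av{QQ'}|\le\sn{Q}\sn{Q'}$.

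\head{Proposition 1.} {\it There are constants $C_0\ge1$ and $C_{m,p}$ such that the solutions in (a) and (b) satisfy, at all times,}
\begin{align}
\av{Z^j}&\le(C_0j)^j&&\hbox{\it if }1\le j<d,\label{gauss}\\
\sn{\omega_{\kk_1}\cdots\omega_{\kk_p}}&\le C_{m,p}\prod_i|\kk_i|^{-m}&&\hbox{\it if }2p(2m+3)<d.\label{decay}
\end{align}

For a function on $H$ or on ${\bf R}^n$, put
$$
|\phi|_{j,\eta}=\max_{i\le j}\ \sup_\omega e^{-\eta\|\omega\|^2}\|D^i\phi(\omega)\|,
$$
where $\|D^i\phi\|$ is the norm of a multilinear form. Fix $\kappa=1/(256C_0)$ and abbreviate $|\phi|_j=|\phi|_{j,\kappa/4}$. The next statement is the main step. It is essential that its constant does not depend on the dimension.

\head{Proposition 2.} {\it Let $J,a\ge1$ be integers and let $n$ be large enough, depending on $C_0,J,a$. There is a linear map $\Pi$, from the continuous functions on ${\bf R}^n$ that are $O(e^{\kappa|x|^2/2})$ to the polynomials of degree at most $n^8$, with the following property. Let $d\ge2n^8$ and let $\av{\cdot}$ be a linear form on the polynomials of degree at most $2d$ on ${\bf R}^n$, satisfying (\ref{pos}) and
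\begin{equation}
\av{|x|^{2j}}\le(C_0j)^j,\qquad1\le j<d.\label{gx}
\end{equation}
Then, for every operator $\cD=x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le a$,
\begin{align}
\sn{\Pi\Psi}&\le C|\Psi|_0,\label{p1}\\
\sn{\cD\Pi\Psi-\Pi\cD\Psi}&\le Cn^{-J/2}|\Psi|_{J+a},\label{p2}\\
\sn{\Pi1-1}&\le Cn^{-J/2}.\label{p3}
\end{align}
If $\lambda$ is a probability measure whose moments satisfy (\ref{gx}) for all $j$, then
\begin{equation}
\int|\Pi\Psi-\Psi|\,d\lambda\le Cn^{-J/2}|\Psi|_{J+a}.\label{p4}
\end{equation}
The constant $C$ depends only on $C_0,J,a$.}

\medskip

Let $P_t$ be the Markov semigroup of (\ref{ns}). Let $\cS$ be the class of smooth functions on $H$ with $|\phi|_{j,\eta}<\infty$ for all $j$ and all $\eta>0$. By \cite[Theorem 1.4]{HM2}, for every small $\eta>0$ there are $C,\gamma>0$ such that
\begin{equation}
|P_t\phi-\mu(\phi)|_{1,\eta}\le Ce^{-\gamma t}|\phi|_{1,\eta},\qquad t\ge0.\label{gap}
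\end{equation}
We also need to control the higher derivatives.

\head{Proposition 3.} {\it $P_t$ preserves $\cS$. For $j\ge1$, small $\eta>0$ and $\phi\in\cS$,}
$$
\sup_{t\ge0}|P_t\phi|_{j,4\eta}\le C|\phi|_{j+2,\eta}.
$$

\head{Proof of the Theorem.} Fix a large $J$ and let $a=\max\{p,3\}$. Put
$$
K=\min\{N,\tfrac14d^{1/16}\},\qquad n=\dim H_K,\qquad x=\pi_K\omega\in{\bf R}^n .
$$
For large $D$ we have $K^2\le n\le9K^2$, hence $d\ge2n^8$. Since $Z^j-|x|^{2j}$ is a sum of squares, (\ref{gauss}) implies (\ref{gx}). So Proposition 2 applies to each $\av{\cdot}_s$, restricted to polynomials in $x$. For a function on $H$, $\Pi$ will act on its restriction to $H_K$.

Let $\phi=\omega_{\kk_1}\cdots\omega_{\kk_p}$ with all $|\kk_i|\le K$. The norms $|\phi|_{j,\eta}$ are bounded independently of the $\kk_i$. Fix $t$ and set
$$
\Psi_s=P_{t-s}\phi-\mu(\phi),\qquad0\le s\le t.
$$
Proposition 3 and (\ref{gap}) give
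\begin{equation}
|\Psi_s|_{J+a+1}\le C,\qquad|\Psi_s|_0\le Ce^{-\gamma(t-s)}.\label{psi}
\end{equation}
By It\^o's formula, $\partial_s\Psi_s=-L\Psi_s$ at the points of $H_K$. The coefficients of $\Pi\Psi$ are integrals of $\Psi$ against fixed kernels, see (\ref{defPi}), so $\Pi$ commutes with integration in $s$. Hence $\av{\Pi\Psi_s}_s$ is absolutely continuous and, by (\ref{hier}), its derivative is $\av{L_N\Pi\Psi_s-\Pi L\Psi_s}_s$.

The coupling between $x$ and the other modes is carried by the polynomials
$$
\rho_\kk=B_\kk(\pi_N\omega)-B_\kk(x)\quad(|\kk|\le K),\qquad
\rho_\kk=B_\kk(x)\quad(K<|\kk|\le2K).
$$
Indeed,
\begin{equation}
L_N\Pi\Psi-\Pi L\Psi=(L_K\Pi\Psi-\Pi L_K\Psi)+\sum_{|\kk|\le K}\rho_\kk\,\partial_\kk\Pi\Psi-\sum_{K<|\kk|\le2K}\Pi(\rho_\kk\,\partial_\kk\Psi).
\label{split}
\end{equation}
Every term of (\ref{B}) that occurs in $\rho_\kk$ has $|\jj|>K/2$, and for given $\kk,\bl$ there are at most four values of $\jj$. So (\ref{decay}) gives, for $m\ge3$ and $d>4(2m+3)$,
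\begin{equation}
\sn{\rho_\kk}\le C_mK^{1-m}.\label{rho}
\end{equation}

The operator $L_K$ is a combination of at most $Cn^2$ operators $x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le3$, with coefficients bounded by $Cn$. By (\ref{p2}) and (\ref{psi}), the average of the first term of (\ref{split}) is $O(n^{3-J/2})$. At the same cost, (\ref{p2}) applied to the functions $\partial_\kk\Psi_s$ lets us replace $\Pi(\rho_\kk\partial_\kk\Psi_s)$ by $\rho_\kk\Pi\partial_\kk\Psi_s$ in the last sum. By (\ref{p1}) and (\ref{p2}), the polynomials that now multiply the $\rho_\kk$ have bounded seminorms. Schwarz' inequality and (\ref{rho}) with $m=J+3$ then yield
\begin{equation}
\Big|\frac{d}{ds}\av{\Pi\Psi_s}_s\Big|\le CK^{6-J}.\label{der}
\end{equation}

At $s=t$, use (\ref{p2}) with $\Psi=1$ and $\cD$ the multiplication by $\phi$, and then (\ref{p3}). Since $\sn{\phi}\le C$ by (\ref{gx}), we get
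$\av{\Pi\Psi_t}_t=\av{\phi}_t-\mu(\phi)+O(K^{-J})$.
Integrating (\ref{der}) from $t_0=\max\{0,t-K\}$ to $t$,
\begin{equation}
\av{\phi}_t=\mu(\phi)+\av{\Pi\Psi_{t_0}}_{t_0}+O(K^{7-J}).\label{main}
\end{equation}

If $t\ge K$, the middle term is $O(e^{-\gamma K})$ by (\ref{p1}) and (\ref{psi}). For a stationary solution we may always take $t=K$, so that
\begin{equation}
|\av{\phi}-\mu(\phi)|\le CK^{7-J}.\label{stat}
\end{equation}
In case (a), $C_0$ is chosen in Section 3 so that $\int Z^jd\mu_0\le(C_0j)^j$ for all $j$; in particular $e^{\kappa Z}$ is $\mu_0$-integrable. Note that
$$
E\phi(\omega(t))=\mu(\phi)+\int\Psi_0\,d\mu_0 .
$$
For $t\ge K$ this integral is also $O(e^{-\gamma K})$. For $t<K$ it differs from $\av{\Pi\Psi_0}_0$ by $O(K^{-J})$, because of (\ref{p4}) and the bound
$$
|\Psi_0(\omega)-\Psi_0(\pi_K\omega)|\le Ce^{\kappa Z/4}K^{-J}\|\omega\|_J .
$$
So (\ref{main}) gives $|\av{\phi}_t-E\phi(\omega(t))|\le CK^{7-J}$ for all $t$.

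It remains to sum the Fourier series. The coefficients with all $|\kk_i|\le K$ contribute at most $CK^{2p+m+7-J}$ to the $C^m$ norm of the difference. The others contribute $O(K^{-J})$, by (\ref{decay}) applied both to the given solution and to the true moments. Since $K\ge\frac14D^{1/16}$ and $J$ is arbitrary, the Theorem follows.\eop

The same argument gives bounds for the untruncated equation. Given $K\ge3$ with ${\cal F}\subset\{|\kk|\le K\}$, let $n=\dim H_K$, $d=2n^8$ and
$$
\epsilon_K=\min_{3\le m\le K}C_mK^{1-m}.
$$
Here $C_m$, and $C_0$ below, are the constants of (\ref{rho}) and (\ref{gauss}) for stationary solutions. They can be computed from the $q_\kk$ by following Section 3 and do not involve the mixing rate. Introduce new variables $y_\kk$, $|\kk|\le K$. Let ${\cal R}_K$ be the set of linear forms on the polynomials of degree at most $2d$ in $(x,y)$ that satisfy (\ref{pos}), (\ref{gx}) and
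\begin{gather*}
\Big\langle L_KQ+\sum_{|\kk|\le K}y_\kk\partial_\kk Q\Big\rangle=0\quad\hbox{for }Q=Q(x),\ \deg Q<2d,\\
\av{y_\kk^2}\le\epsilon_K^2\quad(|\kk|\le K),\qquad\av{B_\kk(x)^2}\le\epsilon_K^2\quad(K<|\kk|\le2K).
\end{gather*}
Optimizing a moment over ${\cal R}_K$ is a finite semidefinite program.

\head{Corollary.} {\it Let $\phi$ be a polynomial in finitely many modes and let $A>0$. For all large $K$,
$$
\inf_{{\cal R}_K}\av{\phi}\le\mu(\phi)\le\sup_{{\cal R}_K}\av{\phi},
$$
and the two bounds differ by at most $Cd^{-A}$.}

\head{Proof.} Take $N=\infty$ and $y_\kk=\rho_\kk$. By (\ref{gauss}) and (\ref{rho}), the law of $(x,y)$ under $\mu$ defines an element of ${\cal R}_K$. This gives the inequalities. The derivation of (\ref{stat}) used only the conditions that define ${\cal R}_K$, with $y_\kk$ in place of $\rho_\kk$ for $|\kk|\le K$. Hence (\ref{stat}) holds on all of ${\cal R}_K$.\eop

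\section{Moment bounds}

We now prove Proposition 1. For true solutions its content is familiar. The bound (\ref{gauss}) is the polynomial form of the exponential enstrophy estimate of Bricmont, Kupiainen and Lefevere \cite[Lemma 1]{BKL}. For (\ref{decay}) we bound one factor of the nonlinear term by the enstrophy, so that viscosity dominates at large wave numbers, as in \cite{MS} and \cite[Lemma 5]{BKL}. Since $\av{\cdot}$ need not be a measure, every inequality has to be obtained as a sum of squares.

Suppose first that $N<\infty$. Write $Q\preceq Q'$ if $Q'-Q$ is a sum of squares of polynomials. This relation is preserved under multiplication by a sum of squares, and it implies $\av{Q}\le\av{Q'}$ when the degrees are at most $2d$. Recall that a nonnegative polynomial in one variable, and a nonnegative homogeneous polynomial in two variables, are sums of squares.

Since $\sum\omega_\kk B_\kk=0$,
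$$
L_NZ^j=jZ^{j-1}(R-2Z_1)+2j(j-1)Z^{j-2}\sum q_\kk^2\omega_\kk^2\preceq-2j\,(Z^j-jRZ^{j-1}).
$$
Thus $z_j(t)=\av{Z^j}_t$ satisfies $\dot z_j\le-2j(z_j-jRz_{j-1})$ for $1\le j<d$. Choose $C_0\ge\max\{1,R\}$, and in case (a) so large that $\int Z^jd\mu_0\le(C_0j)^j$ for all $j$. Then (\ref{gauss}) follows by induction on $j$, from Gronwall's inequality in case (a) and from $\dot z_j=0$ in case (b).

Next we turn to $Z_m$, $m\ge1$. By Lagrange's identity, Schwarz' inequality for finite sums holds in the sense of $\preceq$. Applying it in (\ref{B}) to the sum over $\bl$, and then to the at most four values of $\jj$,
$$
B_\kk^2\preceq4Z\sum_{|\bl|\le|\jj|}b_{\kk\bl\jj}^2\,\omega_\jj^2 .
$$
In this sum $|\kk|\le2|\jj|$, and $\sum_{|\bl|\le|\jj|}|\bl|^{-2}\le C(1+\log|\jj|)\le C|\jj|$. Hence
\begin{align*}
2\sum_\kk|\kk|^{2m}\omega_\kk B_\kk
&\preceq\tfrac12Z_{m+1}+2\sum_\kk|\kk|^{2m-2}B_\kk^2\\
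&\preceq\tfrac12Z_{m+1}+CZ\sum_\jj|\jj|^{2m+1}\omega_\jj^2 .
\end{align*}
By Young's inequality, $C|\jj|^{2m+1}z\le\frac12|\jj|^{2m+2}+C'z^{2m+2}$ for all real $z$. The difference is therefore a sum of squares of polynomials in $z$, in which we may put $z=Z$. With $U=1+Z^{2m+3}$ we obtain
$$
L_NZ_m\preceq-Z_{m+1}+CU\preceq-Z_m+CU .
$$
The second order part of $L_N$ involves only the modes in ${\cal F}$, so
$$
L_NZ_m^{2p}\preceq-2pZ_m^{2p}+CZ_m^{2p-1}U\preceq-Z_m^{2p}+C'U^{2p}.
$$
In the last step we used that the form $(2p-1)u^{2p}-Cu^{2p-1}v+C'v^{2p}$ is nonnegative for large $C'$. If $2p(2m+3)<d$, then $\av{U^{2p}}_t$ is bounded by (\ref{gauss}), and as before we get $\av{Z_m^{2p}}_t\le C$. Finally,
$$
\prod_{i=1}^p|\kk_i|^{2m}\omega_{\kk_i}^2\preceq Z_m^p\preceq1+Z_m^{2p},
$$
which gives (\ref{decay}).

No constant above depends on $N$. Let now $N=\infty$. Since the $M_p$ are smooth, $\av{\cdot}_t$ and (\ref{hier}) extend by dominated convergence to infinite sums of monomials whose coefficients grow at most polynomially in the wave vectors. For such a sum, $\av{Q}=\lim_{N'\to\infty}\av{Q\circ\pi_{N'}}$. If $Q$ is a power of $Z$ or of $Z_m$, the restriction of $LQ$ to $H_{N'}$ is $L_{N'}(Q\circ\pi_{N'})$. So all the inequalities between averages used above remain valid.\eop

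\section{Proof of Proposition 2}

The difficulty is that a polynomial which is small on a large ball need not have a small seminorm. We shall see that for Taylor polynomials of band limited functions the seminorm is essentially controlled by the supremum of the function. Accordingly, we divide $\Psi$ by a Gaussian weight, remove the high frequencies, restore the weight and take a Taylor polynomial.

Let $r=n^8$ and $W=e^{\kappa|x|^2}$. For an entire function $f$, let $f^{(j)}$ be its homogeneous part of degree $j$, and put $Tf=\sum_{j\le r}f^{(j)}$. Fix an even Schwartz probability density on ${\bf R}$ with Fourier transform supported in $[-1,1]$. Let $Y$ be a random vector in ${\bf R}^n$ such that the $nY_i$ are independent and have this density. Then
\begin{equation}
E|Y|^q\le C_qn^{-q/2},\qquad E|\xi\cdot Y|\le C|\xi|/n.\label{Y}
\end{equation}
Define $Gh(x)=Eh(x+Y)$ and
\begin{equation}
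S=1-(1-G)^J,\qquad\Pi\Psi=T\big(W\,S(W^{-1}\Psi)\big).\label{defPi}
\end{equation}
Let ${\cal B}$ be the space of real $g\in L^2({\bf R}^n)$ with Fourier transform supported in $[-n,n]^n$. Since $S$ contains $G$ as a factor, $S(W^{-1}\Psi)$ is a Schwartz function in ${\cal B}$. We use the translation invariant norm
$$
|g|_*=\max\{\|g\|_\infty,\,b^{-n}\|g\|_2\},\qquad b=(2\pi/\kappa)^{1/4},
$$
for which $|e^{-\kappa|x|^2/4}|_*=1$ and $|Sg|_*\le2^J|g|_*$. Put $C_1=16C_0$. The first lemma concerns plane waves.

\head{Lemma 1.} {\it For $\sigma\in\{0,1,2\}$, $\xi\in{\bf R}^n$ and $j<d$,
\begin{equation}
\sn{(W^\sigma e^{i\xi\cdot x})^{(j)}}\le2^{-j}e^{C_1|\xi|^2}.\label{wave}
\end{equation}
If $\sigma\in\{0,1\}$ and $\xi\in[-2n^3,2n^3]^n$, then $\sn{T(W^\sigma e^{i\xi\cdot x})}\le2$.}

\medskip

Superposing plane waves would cost a factor of order $n^{Cn}$. The second lemma removes this loss.

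\head{Lemma 2.} {\it For $g\in{\cal B}$ and $j<d$,}
\begin{equation}
\sn{(Wg)^{(j)}}\le2^{-j}e^{5C_1n^7}|g|_*,\qquad\sn{T(Wg)}\le3|g|_* .\label{band}
\end{equation}

The third says that $S$ is close to the identity.

\head{Lemma 3.} {\it Let $h=W^{-1}\Psi$ and let $\cD$ be as in Proposition 2. Then $|\cD h|_*\le C|\Psi|_{a}$ and}
$$
|\cD(1-S)h|_*+|(1-S)\cD h|_*\le Cn^{-J/2}|\Psi|_{J+a}.
$$

\head{Proof of Proposition 2.} Since $|h|_*\le|\Psi|_0$, (\ref{p1}) follows from Lemma 2.

For (\ref{p2}), note that $\cD(Wg)=W\tilde\cD g$, where $\tilde\cD=x^\alpha(\partial+2\kappa x)^\beta$. This is a combination of operators of the same type as $\cD$, and their number and coefficients are bounded independently of $n$. Thus
$$
T\cD(WSh)-\Pi\cD\Psi=T(Wg),\qquad g=\tilde\cD Sh-S\tilde\cD h=(1-S)\tilde\cD h-\tilde\cD(1-S)h .
$$
The first expression for $g$ shows that $g\in{\cal B}$, and the second that $|g|_*\le Cn^{-J/2}|\Psi|_{J+a}$. By Lemma 2, $T(Wg)$ obeys the required bound.

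We still have to commute $T$ with $\cD$. As $\cD$ shifts degrees by $|\alpha|-|\beta|$, the polynomial $(\cD T-T\cD)(WSh)$ is, up to sign, a sum of at most $a$ terms $(W\tilde\cD Sh)^{(j)}$ with $|j-r|\le a$. By Lemma 3, $|\tilde\cD Sh|_*\le C|\Psi|_{J+a}$. By (\ref{band}), each of these terms has seminorm at most $C2^{-n^8}e^{5C_1n^7}|\Psi|_{J+a}$. This proves (\ref{p2}).

For (\ref{p3}), write $W^{-1}=Ee^{i\zeta\cdot x}$, with $\zeta$ a centered Gaussian vector of covariance $2\kappa I$. With $\hat G(\xi)=Ee^{i\xi\cdot Y}$,
$$
1-\Pi1=E\big[(1-\hat G(\zeta))^J\,T(We^{i\zeta\cdot x})\big].
$$
By (\ref{Y}), $|1-\hat G(\xi)|\le\min\{2,C|\xi|/n\}$. Use the second claim of Lemma 1 when $|\zeta|\le n$, and (\ref{wave}) otherwise. Since $E|\zeta|^J\le Cn^{J/2}$ and $Ee^{2C_1|\zeta|^2}=2^{n/2}$,
$$
\sn{1-\Pi1}\le Cn^{-J/2}+2^{J+1}2^{n/2}e^{-C_1n^2}\le C'n^{-J/2}.
$$

For (\ref{p4}), observe that when $\av{\cdot}$ is integration against $\lambda$, the bounds (\ref{wave}) and (\ref{band}) hold for all $j$. So $\int Wd\lambda\le2$ and
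$$
\int|\Pi\Psi-\Psi|\,d\lambda\le\sum_{j>r}\sn{(WSh)^{(j)}}+2\|(1-S)h\|_\infty\le Cn^{-J/2}|\Psi|_{J+a}.
$$
\eop

\head{Proof of Lemma 1.} If $0\preceq Q\preceq Q'$, then $Q^l\preceq Q'^l$, as one sees by factoring $Q'^l-Q^l$. Apply this to $(\xi\cdot x)^2\preceq|\xi|^2|x|^2$. For $2u+l=j$ and $\varrho=\sqrt{C_0j}$, (\ref{gx}) then gives $\sn{|x|^{2u}(\xi\cdot x)^l}\le|\xi|^l\varrho^j$. The left side of (\ref{wave}) is therefore at most
$$
\sum_{2u+l=j}\frac{(2\kappa\varrho^2)^u(|\xi|\varrho)^l}{u!\,l!}
\le4^{-j}\exp\big(32\kappa\varrho^2+4|\xi|\varrho\big)
\le4^{-j}\exp\Big(\frac j8+\frac j4+C_1|\xi|^2\Big),
$$
and (\ref{wave}) follows.

Call $f$ {\it admissible} if $f=W^\sigma\int e^{i\xi\cdot x}\vartheta(d\xi)$, where $\sigma\in\{0,1,2\}$ and $\vartheta$ is a complex measure on $[-2n^3,2n^3]^n$ of total variation at most $e^{n^2}$. On this cube $|\xi|^2\le4n^7$, so (\ref{wave}) gives
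\begin{equation}
\sn{f^{(j)}}\le2^{-j}e^{5C_1n^7}.\label{adm}
\end{equation}
For two such functions, $Tf_1\,Tf_2-T(f_1f_2)$ is the sum of the products $f_1^{(j)}f_2^{(l)}$ with $j,l\le r<j+l$. Hence, for large $n$,
\begin{equation}
|\av{Tf_1\,Tf_2}-\av{T(f_1f_2)}|\le r^22^{-r}e^{10C_1n^7}\le1.\label{prod}
\end{equation}
By (\ref{wave}) with $\xi=0$ we have $\sn{T(W^2)}\le2$. Taking $f_1=\bar f_2=W^\sigma e^{i\xi\cdot x}$ in (\ref{prod}), we get $\sn{Tf_1}^2\le\av{T(W^{2\sigma})}+1\le3$.\eop

\head{Proof of Lemma 2.} Let $|g|_*=1$. For an integer $1\le q\le2n^2$, the Fourier transform of $g^q$ is supported in $[-2n^3,2n^3]^n$, and $\|g^q\|_2\le b^n$. By Plancherel's theorem and Schwarz' inequality, $g^q=\int e^{i\xi\cdot x}\vartheta(d\xi)$ with total variation at most
$$
V=(4n^3)^{n/2}b^n\le e^{n^2}.
$$
So $g^q$ and $Wg$ are admissible. This gives the first bound in (\ref{band}), by (\ref{adm}). Lemma 1 also gives the rough bound $|\av{T(g^q)}|\le2V$.

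We improve the latter by repeated squaring, as in the classical proof that a positive form on a Banach $*$-algebra is controlled by the spectral radius. Let $a_l=\av{T(g^{2^l})}$, and define $I$ by $n^2<2^I\le2n^2$. By Schwarz' inequality and (\ref{prod}),
\begin{equation}
a_l^2\le\sn{T(g^{2^l})}^2\le a_{l+1}+1,\qquad l<I.\label{sq}
\end{equation}
If $a_l\ge3$, this implies $a_{l+1}-1\ge(a_l-1)^2$. So $a_2\ge3$ would lead to
$$
2V\ge a_I\ge2^{2^{I-2}}\ge2^{n^2/4},
$$
which is false for large $n$. Thus $a_2<3$, and (\ref{sq}) gives $\sn{T(g^2)}\le2$. Using (\ref{prod}) twice,
$$
\sn{T(Wg)}^2\le\av{T(W^2g^2)}+1\le\av{T(W^2)\,T(g^2)}+2\le6 .
$$
\eop

\head{Proof of Lemma 3.} We have $\|D^iW^{-1}\|\le C(1+|x|)^iW^{-1}$ and $\|D^ix^\alpha\|\le C(1+|x|)^{|\alpha|}$, with $C$ independent of $n$. By Leibniz' rule, $|\cD h|\le C|\Psi|_ae^{-\kappa|x|^2/4}$, which is the first claim, and
\begin{equation}
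(1+|x|)^a\|D^J\partial^\beta h(x)\|+\|D^J\cD h(x)\|\le C|\Psi|_{J+a}\,e^{-\kappa|x|^2/4}.\label{leib}
\end{equation}
Let $Y^1,\dots,Y^J$ be independent copies of $Y$, and put $y=\sum t_lY^l$. For a smooth function $f$,
$$
(1-S)f(x)=(-1)^JE\int_{[0,1]^J}D^Jf(x+y)[Y^1,\dots,Y^J]\,dt .
$$
Apply this to $f=\cD h$ and to $f=\partial^\beta h$, and use $|x^\alpha|\le(1+|y|)^a(1+|x+y|)^a$. By (\ref{leib}) and the translation invariance of $|\cdot|_*$, both norms in the second claim are at most
$$
C|\Psi|_{J+a}\,E\Big[\Big(1+\sum_l|Y^l|\Big)^a\prod_l|Y^l|\Big].
$$
Now use (\ref{Y}).\eop

\section{Proof of Proposition 3}

Below, $\omega(t)$ is the solution of (\ref{ns}) starting from $\omega$. It depends smoothly on $\omega$. For small $\eta>0$ we have the standard bounds \cite[Lemma 4.10]{HM1}
\begin{align}
Ee^{\eta\|\omega(t)\|^2}&\le Ce^{\eta e^{-t}\|\omega\|^2},\qquad t\ge0,\label{e1}\\
E\exp\Big(\eta\sup_{t\le1}\|\omega(t)\|^2+\eta\int_0^1\|\omega(t)\|_1^2dt\Big)&\le Ce^{2\eta\|\omega\|^2}.\label{e2}
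\end{align}
We also use the gradient estimate of Hairer and Mattingly (\cite[Proposition 5.3]{HM2}; see also \cite[Theorem 5.5]{HM3}). For all $\eta>0$ and $\varepsilon>0$ there is a $C$ such that, for all differentiable $\phi$ and all even integers $t\ge2$,
\begin{equation}
\|DP_t\phi(\omega)\|\le Ce^{\eta\|\omega\|^2}\Big(\sqrt{P_t\phi^2(\omega)}+\varepsilon^t\sqrt{P_t\|D\phi\|^2(\omega)}\Big).\label{grad}
\end{equation}
This concerns one derivative only, but $\varepsilon$ is arbitrary. We shall interpolate it against a crude exponential bound on the higher derivatives, in the spirit of the real interpolation method.

Call a random variable $X$, depending on $\omega$, {\it tame} if $E|X|^q\le C_{q,\eta}e^{\eta\|\omega\|^2}$ for all $q\ge1$ and $\eta>0$. Sums and products of tame variables are tame.

\head{Lemma 4.} {\it For $j\ge1$, let $D^j\omega(t)$ be the $j$-th derivative with respect to the initial condition. The supremum over $t\le1$ of its norm as a multilinear map from $H$ to $H$ is tame. So is the norm of $D^j\omega(1)$ as a multilinear map from $H$ to $H^{3/2}$.}

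\medskip

Let $\zeta=\sum|\kk|^{-3/2}\zeta_\kk e_\kk$, with independent standard Gaussian $\zeta_\kk$. This is a Gaussian vector in $H$ with Cameron-Martin space $H^{3/2}$. For $0<\sigma\le1$ put
$$
\Gamma_\sigma\phi(\omega)=E\phi(\omega+\sigma\zeta).
$$
This operator smooths only in the directions of $H^{3/2}$, but by Lemma 4 that is enough once $P_1$ has been applied.

\head{Lemma 5.} {\it $P_t$ and $\Gamma_\sigma$ preserve $\cS$. For $\phi\in\cS$, $j\ge1$, small $\eta>0$ and $\varepsilon>0$,
\begin{align}
|P_t\phi|_{j,2\eta}&\le C|\phi|_{j,\eta},&&0\le t\le1,\label{s0}\\
|P_1\phi|_{j,\eta}&\le C|\phi|_{j,\eta},\label{s1}\\
|P_1\Gamma_\sigma\phi|_{j,\eta}&\le C\sigma^{1-j}|\phi|_{1,\eta},\label{s2}\\
|P_t(\phi-\Gamma_\sigma\phi)|_{1,\eta}&\le C_\varepsilon(\sigma+\varepsilon^t)|\phi|_{1,\eta},&&t=2,4,6,\dots\label{s3}
\end{align}
The constants do not depend on $t$ or $\sigma$.}

\head{Proof of Proposition 3.} Let $m=j+1$. Choose $\Theta\ge2$ at least twice as large as the constants in (\ref{s1}) and (\ref{s2}) for $m+1$ derivatives. Put $\varepsilon=\Theta^{-m}$. Then choose an even $\ell$ so large that $\delta=\Theta^{-\ell}$ satisfies $2C_\varepsilon\delta\le1$. Note that $\varepsilon^\ell=\delta^m$. Let
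$$
\Lambda=|\phi|_{m+1,\eta}+\delta^{1-m^2}\sup_t|P_t\phi|_{1,\eta}.
$$
By (\ref{gap}), $\Lambda\le C|\phi|_{m+1,\eta}$. We claim that for every integer $i\ge0$ and every $\tau\in(0,1]$ there are $f,g\in\cS$ with
\begin{equation}
P_{i\ell}\phi=f+g,\qquad|f|_{1,\eta}\le\Lambda\tau^{m-1},\qquad|g|_{m+1,\eta}\le\Lambda\tau^{-1}.\label{dec}
\end{equation}

If $i=0$, take $f=0$. If $\tau\ge\delta^{m+1}$, take $g=0$. In the remaining case we use induction on $i$. Let $\sigma=\tau/\delta\le\delta^m$, and let $P_{(i-1)\ell}\phi=f'+g'$ be the decomposition at scale $\sigma$. Set
$$
f=P_\ell(f'-\Gamma_\sigma f'),\qquad g=P_\ell(g'+\Gamma_\sigma f').
$$
By (\ref{s3}),
$$
|f|_{1,\eta}\le2C_\varepsilon\delta^m\Lambda\sigma^{m-1}=2C_\varepsilon\delta\,\Lambda\tau^{m-1}\le\Lambda\tau^{m-1}.
$$
By (\ref{s1}) and (\ref{s2}),
$$
|g|_{m+1,\eta}\le\tfrac12\Theta^\ell\big(\Lambda\sigma^{-1}+\sigma^{-m}\Lambda\sigma^{m-1}\big)=\Lambda\tau^{-1}.
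$$
This proves (\ref{dec}).

The one dimensional interpolation inequality for derivatives, applied on segments of length $\tau\le1$ and followed by polarization, gives for $F\in\cS$
\begin{equation}
|F|_{m-1,2\eta}\le C\big(\tau^{2-m}|F|_{1,\eta}+\tau^2|F|_{m+1,\eta}\big).\label{LK}
\end{equation}
Let $f_u+g_u$ be the decomposition (\ref{dec}) with $\tau=2^{-u}$, and let $F_u=g_{u+1}-g_u=f_u-f_{u+1}$. By (\ref{LK}), $|F_u|_{m-1,2\eta}\le C\Lambda2^{-u}$. Since $f_u\to0$, we have $P_{i\ell}\phi=g_0+\sum_{u\ge0}F_u$. Hence $|P_{i\ell}\phi|_{j,2\eta}\le C\Lambda$ for all $i$. The intermediate times are reached by using (\ref{s1}) at most $\ell$ times and (\ref{s0}) once.\eop

\head{Proof of Lemma 4.} By polarization it suffices to bound $w_j(t)=D^j\omega(t)[v,\dots,v]$ uniformly in $\|v\|=1$. With $w_0(t)=\omega(t)$,
\begin{equation}
\partial_tw_j=\Delta w_j+\sum_{i=0}^j\binom ji B(w_i,w_{j-i}),\qquad j\ge1,\label{var}
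\end{equation}
where $w_1(0)=v$ and $w_j(0)=0$ for $j\ge2$. We have $(B(w_0,w_j),w_j)=0$. From $\|{\cal K}w\|_\infty\le C\|w\|_{1/2}$ we get
$$
|(B(w_j,w_0),w_j)|\le C\|w_0\|_1\|w_j\|^{3/2}\|w_j\|_1^{1/2},\qquad
|(B(u,w),w_j)|\le C\|u\|_1\|w\|\,\|w_j\|_1 .
$$
By Young's inequality, for every $\epsilon>0$,
$$
\frac d{dt}\|w_j\|^2+\|w_j\|_1^2\le(\epsilon\|w_0\|_1^2+C_\epsilon)\|w_j\|^2+C\sum_{0<i<j}\|w_i\|_1^2\|w_{j-i}\|^2 .
$$
Gronwall's inequality and induction on $j$ show that, for every $\epsilon>0$,
$$
\sup_{t\le1}\|w_j\|^2+\int_0^1\|w_j\|_1^2dt\le C_{j,\epsilon}\exp\Big(\epsilon\int_0^1\|w_0\|_1^2dt\Big).
$$
The first claim now follows from (\ref{e2}), which also shows that $\sup_{t\le1}\|w_0\|$ is tame.

For the second claim we use the product estimates
$$
\|B(u,w)\|_{-9/8}\le C\|u\|\,\|w\|,\qquad\|B(u,w)\|_{-1/4}\le C\|u\|_{3/4}\|w\|_{3/4},
$$
and the bound $\|e^{t\Delta}w\|_{s+2\theta}\le Ct^{-\theta}\|w\|_s$. Write (\ref{var}) and (\ref{ns}) in Duhamel form. For $j=0$ there is an additional term, a finite dimensional Gaussian process, whose supremum is tame. The first product estimate, with $\theta=\frac{15}{16}$, shows that $\sup_{1/2\le t\le1}\|w_j\|_{3/4}$ has a tame bound for all $j\ge0$. The second, used on $[\frac12,1]$ with $\theta=\frac78$, then gives a tame bound for $\|w_j(1)\|_{3/2}$. None of these bounds depends on $v$.\eop

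\head{Proof of Lemma 5.} By the chain rule, the $j$-th derivative of $\phi(\omega(t))$ is a finite sum of terms
\begin{equation}
D^i\phi(\omega(t))\big[D^{j_1}\omega(t),\dots,D^{j_i}\omega(t)\big],\qquad j_1+\dots+j_i=j.\label{chain}
\end{equation}
If $X$ is tame and $\eta'\in\{\eta,2\eta\}$, then Schwarz' inequality and (\ref{e1}) give
\begin{equation}
E\big[|X|e^{\eta'\|\omega(t)\|^2}\big]\le C\exp\big((\eta'e^{-t}+\tfrac14\eta)\|\omega\|^2\big).\label{wt}
\end{equation}
For $t\ge1$ the right side is at most $Ce^{\eta\|\omega\|^2}$, because $2e^{-1}+\frac14<1$. Together with Lemma 4, this proves (\ref{s0}) and (\ref{s1}). Differentiation under the expectation is justified by the same bounds with one more derivative. In particular, $P_t$ preserves $\cS$.

Since $\|\omega+\sigma\zeta\|^2\le2\|\omega\|^2+2\|\zeta\|^2$ and $\|\zeta\|^2$ has an exponential moment,
\begin{equation}
|\Gamma_\sigma\phi|_{j,2\eta}\le C|\phi|_{j,\eta},\qquad|\phi-\Gamma_\sigma\phi|_{0,2\eta}\le C\sigma|\phi|_{1,\eta}.\label{gam}
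\end{equation}
So $\Gamma_\sigma$ preserves $\cS$. Applying (\ref{grad}), with $\eta/4$ in place of $\eta$, to $\phi-\Gamma_\sigma\phi$, and using (\ref{gam}) and (\ref{e1}), we get (\ref{s3}).

Finally, let $v_1,\dots,v_i\in H^{3/2}$. Gaussian integration by parts gives
$$
D^i\Gamma_\sigma\phi(\omega)[v_1,\dots,v_i]=\sigma^{1-i}E\big[D\phi(\omega+\sigma\zeta)[v_1]\;{\cal H}\big],
$$
where ${\cal H}$ is the Wick product of the Gaussian variables $\sum_\kk|\kk|^{3/2}(v_l,e_\kk)\zeta_\kk$, $2\le l\le i$. As $E{\cal H}^2\le(i-1)!\prod_{l\ge2}\|v_l\|_{3/2}^2$, we obtain
$$
\big|D^i\Gamma_\sigma\phi(\omega)[v_1,\dots,v_i]\big|\le C\sigma^{1-i}|\phi|_{1,\eta}\,e^{2\eta\|\omega\|^2}\prod_l\|v_l\|_{3/2}.
$$
Insert this in (\ref{chain}), with $\Gamma_\sigma\phi$ in place of $\phi$ and $t=1$. The second claim of Lemma 4 and (\ref{wt}) then give (\ref{s2}).\eop

\end{document}
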